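\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}_4}
\newcommand{\rG}{\mathrm{G}_2}
\newcommand{\Cn}{\mathrm{Ch}_K}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}
\newcommand{\tH}{\widetilde H}
\newcommand{\bI}{\bar I}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\CH}{CH}
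\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}

\title{Generically quasi-split projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrov and Semenov \cite{PS12} determined when a simple group $G$ of inner type
splits over the function field of a projective homogeneous $G$-variety $X$.
We determine when a semisimple group $G$ over any field becomes quasi-split
over $k(X)$. Outer types, products and Weil restrictions are all allowed.
Their criterion is extended in Theorem~\ref{thm:crit}, by means of an exact
formula for the $J$-invariant over $k(X)$. Their table is extended to a
classification (Theorems~\ref{thm:table} and~\ref{thm:all}) which needs no
$J$-invariant, only Tits algebras, Rost invariants and powers of the
fundamental ideal. The one assumption is that no factor of type $\rE_8$ acts
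trivially on $X$, so nothing is assumed when the action is faithful.
\end{abstract}

\section{Conormed Chow rings of quasi-split groups}

\begin{ntt}\label{ntt:setup}
Let $G$ be a semisimple group over a field $k$. We may and do take it to be
adjoint. It is the twist of a quasi-split group $G_0$ by a right
$G_0$-torsor $E$. Choose a maximal torus and a Borel subgroup
$T\subset B\subset G_0$. Let $\Pi$ be the Dynkin diagram, with Bourbaki's
numbering, let $K$ be the minimal splitting field of $G_0$, and put
$\Gamma=\Gal(K/k)$.

Fix a $\Gamma$-stable subset $\Theta\subset\Pi$, and let $P\supset B$ be the
parabolic subgroup whose Levi subgroup has diagram $\Theta$. Put
$$
S=\Pi\setminus\Theta,\qquad X=E/P,\qquad Y=E/B.
$$
A tilde denotes the preimage in the simply connected cover $\tG_0$, and $\tH$
is the derived group of the Levi subgroup of $\tP$. The tori $T$ and
$\widetilde T$ are quasi-trivial. Hence, for a field $F/k$, the group $G_F$ is
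quasi-split if and only if $Y(F)\ne\emptyset$, if and only if $E_F$ is trivial.
Here $E$ can be replaced by any $\tG_0$-torsor lifting it.

The variety $X$ is \emph{generically quasi-split} if $G_{k(X)}$ is quasi-split.
If $X(F)\neq\emptyset$, then $X_F$ is rational. So it is equivalent to ask
that $G_F$ be quasi-split for every $F$ with $X(F)\ne\emptyset$.
\end{ntt}

\begin{ntt}
Fix a prime $p$ and let $k_p$ be the fixed field of a Sylow $p$-subgroup of
$\Gamma$. All constructions at $p$ are made after extending scalars to $k_p$,
so in this section we assume that $\Gamma$ is a $p$-group.

The \emph{conormed Chow group} $\Cn(V)$ of a variety $V$ is the quotient of
$\CH(V)\otimes\ff_p$ by the norms from all $V_L$ with $k\subsetneq L\subset K$;
see \cite{GZ26,AG24}. It inherits the functoriality, the localization
sequence, homotopy invariance and, for smooth $V$, the product. We write
$\Cn^+$ for the part of positive codimension. Over a field $F$ linearly
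disjoint from $K$ we use the same notation for the theory defined by $FK/F$.

If $V$ maps to $\Spec L$ with $k\subsetneq L\subset K$, then $V_L\to V$ has a
section and $\Cn(V)=0$. Thus, in a stratification of $V_K$ whose strata are
permuted by $\Gamma$, \emph{only the $\Gamma$-stable strata contribute} to
$\Cn(V)$.

Let $Q$ be one of $G_0$, $P$, $\tG_0$, $\tP$, $\tH$, with its standard Borel
subgroup $B_Q$. The characters of $B_Q$ have a $\Gamma$-stable basis, formed by
simple roots or by fundamental weights. An orbit $O$ in this basis defines a
representation of $B_Q$ over $k$ of dimension $|O|$. For a $B_Q$-torsor
$U\to V$, let $W_O$ be the associated vector bundle on $V$ and $e_O$ its top
Chern class. For semisimple $Q$ the next lemma can be found in \cite{AG24}.
\end{ntt}

\begin{lem}\label{lem:kunneth}
Let $V$ be smooth.
\begin{enumerate}
\item For a $B_Q$-torsor $U\to V$, the ring $\Cn(U)$ is the quotient of
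$\Cn(V)$ by the ideal generated by the $e_O$.
\item For $Z=Q/B_Q$ and for $Z=Q$ one has $\Cn(V\times Z)=\Cn(V)\otimes\Cn(Z)$.
The ring $\Cn(Z)$ is finite, and it does not change under field extensions
linearly disjoint from $K$.
\end{enumerate}
In particular, $\Cn(Q)$ is a connected graded Hopf algebra.
\end{lem}

\begin{proof}
(1) By homotopy invariance we can divide $U$ by the unipotent radical of
$B_Q$. Then $U$ is open in $\bigoplus W_O$. Over $K$, stratify this bundle by
the set of vanishing coordinates. Every $\Gamma$-stable stratum other than $U$
lies in one of the subbundles $\bigoplus_{O'\ne O}W_{O'}$, whose classes are
the $e_O$. Now apply localization.

(2) A $\Gamma$-stable Bruhat cell of $Q/B_Q$ is an affine space over $k$.
Therefore the $\Gamma$-stable Schubert classes generate $\Cn(V\times Q/B_Q)$
over $\Cn(V)$. Their Poincar\'e duals are $\Gamma$-stable too. Multiplying by
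these and pushing forward to $V$, we see that the generators form a basis.
The case $Z=Q$ follows from (1).
\end{proof}

\begin{lem}\label{lem:kernel}
The restriction $\iota^*\colon\Cn(G_0)\to\Cn(P)$ is onto. Its kernel $\fa_P$ is
generated by the pull-back of $\Cn^+(P\backslash G_0)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:kunneth}(2), translations by elements of $G_0(k)$ act
trivially on $\Cn(G_0)$. Stratify $G_0$ by the double cosets $PwB$. A
$\Gamma$-stable one has a representative $w\in G_0(k)$ and is the product of
$Pw$ with an affine space. So $\Cn(PwB)=\Cn(P)$, and the restriction from $G_0$
to this stratum is identified with $\iota^*$.

Taking the open stratum, we find that $\iota^*$ is onto and that $\fa_P$
consists of the classes supported on its complement. The restriction to every
stable stratum is then onto. By localization and induction on the strata, a
class supported on the complement is a $\Cn(G_0)$-linear combination of the
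closures of non-open stable strata. These are pull-backs of Schubert classes
of positive codimension. Conversely, such pull-backs vanish on $P$.
\end{proof}

\begin{ntt}[Definition of $\cH(E)$]
Let $Q$ act on the right on a smooth geometrically irreducible variety $V$.
The action and the projection $\Cn(V)\to\Cn^0(V)=\ff_p$ give a ring
homomorphism
$$
\rho_V\colon\Cn(V)\to\Cn(V)\otimes\Cn(Q)\to\Cn(Q).
$$
It is compatible with equivariant maps and with field extensions linearly
disjoint from $K$. If $v\in V(k)$, it is the pull-back along $g\mapsto vg$.
Denote its image by $R(V)$.

Associativity of the action shows that the coproduct maps $R(V)$ into
$R(V)\otimes\Cn(Q)$. Hence the ideal $\fa(E)\subset\Cn(G_0)$ generated by
$R^+(E)$ is a Hopf ideal. We put
$$
\cH(E)=\Cn(G_0)/\fa(E).
$$
For split $G_0$ this Hopf algebra was introduced in
\cite[Definition~4.6]{PS21}.
\end{ntt}

\begin{lem}\label{lem:point}
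One has $\cH(E)=\ff_p$ if and only if $Y$ has a closed point of degree prime
to $p$.
\end{lem}

\begin{proof}
Homogeneous generators of the augmentation ideal of a connected graded algebra
generate the algebra. So $\cH(E)=\ff_p$ means that $\rho_E$ is onto.

Suppose that $\rho_E$ is onto, and trivialize $E$ over $k(E)$. The image of
$\Cn(Y)$ in $\Cn(Y_{k(E)})=\Cn(G_0/B)$ contains the $e_O$ and maps onto the
quotient $\Cn(G_0)$ by them. It is therefore the whole ring. In particular it
contains the class of a point, and $Y$ has a zero-cycle of degree prime to $p$.

Conversely, let $Y(F)\ne\emptyset$ with $[F:k]$ prime to $p$. Then $F$ is
linearly disjoint from $K$ and $E_F$ is trivial, so $\rho_{E_F}$ is onto. The
norm from $F$ to $k$ commutes with $\rho$ and acts on $\Cn(G_0)$ as
multiplication by $[F:k]$. Hence $\rho_E$ is onto.
\end{proof}

\begin{lem}\label{lem:hopf}
Let $\cH$ be a finite commutative connected graded Hopf algebra over $\ff_p$,
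and let $\fa$, $\fb$ be homogeneous Hopf ideals.
\begin{enumerate}
\item The Poincar\'e polynomial of $\cH$ is
$\prod_{d\in D(\cH)}(1+t^d+\dots+t^{(p-1)d})$ for a unique multiset $D(\cH)$ of
positive integers. One has $D(\cH/\fa)\subset D(\cH)$.
\item If $d$ occurs only once in $D(\cH)$, then $d$ belongs to
$D(\cH/(\fa+\fb))$ if and only if it belongs to both $D(\cH/\fa)$ and
$D(\cH/\fb)$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero element of least degree in $\fb$ is primitive. Replacing it by a
suitable $p^a$-th power, we get a primitive $z\in\fb$ with $z\ne0$ and $z^p=0$.
It generates a Hopf subalgebra $\ff_p[z]/(z^p)$, over which $\cH$ is free
\cite[Theorem~4.4]{MM65}. So passing to $\cH/(z)$ divides the Poincar\'e
polynomial by the factor with $d=\deg z$. A sequence of such steps leads from
$\cH$ to $\cH/\fb$. This applies in particular to the augmentation ideal and
proves (1); uniqueness is seen from the lowest terms.

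In (2), necessity follows from (1). If $d\in D(\cH/\fb)$, none of the steps
leading to $\cH/\fb$ has degree $d$. Perform the same steps starting from
$\cH/\fa$. Each time, the image of $z$ is either zero or a nonzero primitive
element with zero $p$-th power. Hence $d$ is not removed from $D(\cH/\fa)$.
\end{proof}

\begin{ntt}[The $J$-invariant]\label{ntt:J}
Put $J_p(G)=D(\cH(E))$ and $D_p(Q)=D(\Cn(Q))$. For inner type, $J_p(G)$ is the
multiset $\{d_ip^a\mid 0\le a<j_i\}$, where $(j_i)$ is the $J$-invariant of
\cite{PSZ08} and $d_i$ are the degrees of the generators; see
\cite[Remark~4.8]{PS21}. For outer type, a $J$-invariant based on conormed
Chow rings was introduced by Geldhauser and Zhykhovich \cite{GZ26}.

Let $G_0$ be absolutely simple. The rings $\Cn(G_0)$ and $\Cn(\tG_0)$ are
computed in \cite{Kc85,GZ26,AG24}. By those tables, $D_p(\tG_0)$ contains no
power of $p$. Moreover, $D_p(G_0)$ has no repeated elements, except for some
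powers of $2$ when $p=2$ and the type over $k_p$ is ${}^1\rD_n$ with $n$ even.

Lemma~\ref{lem:kunneth}(1) gives $\Cn(\tP)=\Cn(\tH)$, because the bundles $W_O$
with $O\subset S$ are trivial on $\tP/\widetilde B$. So $D_p(\tH)=D_p(\tP)$ is
contained in both $D_p(P)$ and $D_p(\tG_0)$. Weil restrictions of
$\mathrm{SL}_m$ contribute nothing to it, being affine bundles over open
subsets of affine spaces. Apart from $\rE_8$, the components of $\Theta$ that
do contribute are the following, with types taken over $k_p$.
$$
\begin{array}{l|l|l}
p&\text{component of }\Theta&D_p(\tH)\\\hline
2&{}^2\rA_m&\text{odd }d\text{ with }3\le d\le m+1\\
2&\rB_m,\ {}^2\rD_m,\ {}^1\rD_{m+1}&d\le m\text{ that are not powers of }2\\
2&\rG,\ \rF,\ {}^1\rE_6&3\\
2&{}^2\rE_6,\ \rE_7&3,\ 5,\ 9\\
3&{}^3\rD_4,\ \rF,\ {}^1\rE_6,\ \rE_7&4
\end{array}
$$
\end{ntt}

\section{Generically quasi-split varieties}

From now on $\Gamma$ is arbitrary. We first compute the $J$-invariant at the
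generic point of any $X$.

\begin{thm}\label{thm:formula}
For every prime $p$ one has, over $k_p$,
$$
\cH(E_{k_p(X)})=\cH(E)\otimes_{\Cn(G_0)}\Cn(P).
$$
If $d$ is not repeated in $D_p(G_0)$, then $d\in J_p(G_{k(X)})$ if and only if
$d\in J_p(G)$ and $d\in D_p(P)$. In particular, for absolutely simple $G$,
$$
J_p(G_{k(X)})=J_p(G)\cap D_p(P),
$$
except possibly at the repeated powers of $2$ described in~\ref{ntt:J}.
\end{thm}

\begin{proof}
Assume $k=k_p$ and put $F=k(X)$. We have to show that
$\fa(E_F)=\fa(E)+\fa_P$; the rest follows from Lemma~\ref{lem:hopf}.

The generic fibre $E'$ of $E\to X$ is a $P$-torsor over $F$. The maps
$E'\to E_F\to E$ are $P$-equivariant, and $\Cn(E)\to\Cn(E')$ is onto by
localization. Thus
$$
\iota^*R(E)\subset\iota^*R(E_F)\subset R(E')=\iota^*R(E),
$$
which gives $\fa(E_F)+\fa_P=\fa(E)+\fa_P$.

On the other hand, $E_F=E'\times^PG_0$, and $(x,g)\mapsto Pg$ is a
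$G_0$-equivariant map from $E_F$ to the untwisted variety
$(P\backslash G_0)_F$. So $R(E_F)$ contains $R(P\backslash G_0)$, which is the
pull-back of $\Cn(P\backslash G_0)$ to $G_0$. By Lemma~\ref{lem:kernel},
$\fa_P\subset\fa(E_F)$.
\end{proof}

\begin{ntt}[Condition (T)]\label{ntt:T}
For $i\in\Pi$, let $k_i\subset K$ be the fixed field of the stabilizer of $i$,
and let $A_i$ be the Tits algebra over $k_i$ of the fundamental weight
$\omega_i$. We say that (T) holds if each $A_i$ splits over $k_i(X)$. By
\cite{MT95}, the kernel of $\Br(k_i)\to\Br(k_i(X))$ is generated by the Tits
algebras of the weights $\sum_{s\in O}\omega_s$, where $O$ runs over the
$\Gal(K/k_i)$-orbits in $S$. So (T) is an explicit set of relations between
Tits algebras.
\end{ntt}

\begin{thm}\label{thm:crit}
Let $G$ be semisimple, and assume that $\Theta$ has no component of type
$\rE_8$. Then conditions 1 and 2 below are equivalent. If $G$ is absolutely
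simple, they are also equivalent to condition 3.
\begin{enumerate}
\item $X$ is generically quasi-split.
\item For each prime $p$, the homomorphism
$$
\Cn(Y)\to\Cn(E)\xrightarrow{\rho_E}\Cn(G_0)\xrightarrow{\iota^*}\Cn(P),
$$
formed over $k_p$, is onto.
\item Condition {\rm(T)} holds, and $J_p(G)\cap D_p(\tH)=\emptyset$ for
$p=2,3$.
\end{enumerate}
\end{thm}

\begin{proof}
The image of the homomorphism in 2 is $\iota^*R(E)$. By
Theorem~\ref{thm:formula}, it is onto exactly when $J_p(G_{k(X)})=\emptyset$.
By Lemma~\ref{lem:point}, this means that $Y$ has a closed point of degree
prime to $p$ over $k_p(X)$. In particular 1 implies 2.

2$\Rightarrow$1. Let $H$ be the derived group of a Levi subgroup of the
parabolic subgroup of $G_{k(X)}$ given by the generic point of $X$. Over any
extension of $k(X)$, the group $H$ is quasi-split if and only if $G$ is. So $H$
becomes quasi-split over finite extensions whose degrees have greatest common
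divisor $1$. A semisimple group with this property and with no factor of type
$\rE_8$ is quasi-split, by a theorem of Gille \cite{Gi17} (see also
\cite{Bl11} in characteristic not $2$).

1$\Rightarrow$3. Condition (T) is clear. By~\ref{ntt:J}, an element of
$J_p(G)\cap D_p(\tH)$ lies in $D_p(P)$ and is not repeated in $D_p(G_0)$. By
Theorem~\ref{thm:formula} it would lie in $J_p(G_{k(X)})$, which is empty.

3$\Rightarrow$2. By (T), the torsor $E$ lifts to $\tG_0$ over $k(X)$
(see~\ref{ntt:lift}). So the classes $e_O$ of the orbits of fundamental weights
are defined on $Y$ over $k_p(X)$, and they vanish in $\cH(E_{k_p(X)})$. They
generate the kernel of $\Cn(P)\to\Cn(\tP)$. Hence $\cH(E_{k_p(X)})$ is a
quotient both of $\Cn(\tP)$ and of $\cH(E)$, and
$J_p(G_{k(X)})\subset J_p(G)\cap D_p(\tH)$. This intersection is empty for all
$p$, since $D_p(\tH)=\emptyset$ for $p\ge5$.
\end{proof}

\begin{rem}\mbox{}
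\begin{itemize}
\item For simple groups of inner type, Theorem~\ref{thm:crit} is the main
theorem of \cite{PS12}, and the plan of its proof comes from there. That paper
needs only an upper bound for the $J$-invariant over $k(X)$. For split $G_0$,
the first formula of Theorem~\ref{thm:formula} should be compared with the
treatment of parabolic subgroups in \cite{PS21}.
\item The conormed motives of generically quasi-split varieties are decomposed
in \cite{GZ26}. Our results say to which varieties that decomposition applies.
\item We have not been able to remove the assumption on $\rE_8$. Without it,
the proof shows that condition 2 is equivalent to the existence of a
zero-cycle of degree one on $Y_{k(X)}$. For $G$ of type $\rE_8$ and
$X=\Spec k$, the implication 2$\Rightarrow$1 is exactly Serre's question
whether a group of type $\rE_8$ that splits over extensions of coprime degrees
is split. As far as we know, this is open.
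\end{itemize}
\end{rem}

\section{Classification}

\begin{ntt}\label{ntt:lift}
Let $k_T$ be the function field of the product of the Weil restrictions
$R_{k_i/k}$ of the Severi--Brauer varieties of the $A_i$. If all $A_i$ are
split, we may take $k_T=k$ instead. Under (T), the extension $k_T(X)/k(X)$ is
purely transcendental. Thus $X$ is generically quasi-split if and only if (T)
holds and $X_{k_T}$ is generically quasi-split.

Until the statement of Theorem~\ref{thm:table} we assume that all $A_i$ are
split. The obstruction to lifting $E$ to $\tG_0$ lies in $H^2$ of the centre.
This group embeds in $H^2(k,\widetilde T)$, a product of groups $\Br(k_i)$,
where the obstruction is given by the classes $[A_i]$. So $E$ lifts to a
$\tG_0$-torsor $\xi$, which we fix. If $X(F)\neq\emptyset$, then $\xi_F$ is
induced from $\tH$, because the quotient of the Levi subgroup of $\tP$ by $\tH$
is a quasi-trivial torus.
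\end{ntt}

\begin{ntt}[The Rost invariant]\label{ntt:rost}
Write $H^3(F)=H^3(F,\mathbb Q/\mathbb Z(2))$; invariants will take values in
this group. Let $r$ be the Rost invariant of an absolutely simple simply
connected group, and $r_p$ its $p$-primary component. We use the following
facts, valid in every characteristic. For (a)--(c) see \cite[Part~II]{GMS03},
in particular Theorem~3.3 and \S9 there.
\begin{enumerate}
\item[(a)] Let $G'=\prod R_{L_a/F}G'_a$ with $G'_a$ absolutely simple and simply
connected. The normalized invariants of $G'$ are the integral combinations of
the invariants $\cores_{L_a/F}\circ\, r$ of the factors. For a $G'$-torsor $Z$
over $F$, their values at $Z$ form the kernel of $H^3(F)\to H^3(F(Z))$.
\item[(b)] An invariant that vanishes on the generic torsor is zero.
\item[(c)] The Rost invariant restricts to the Rost invariant on the subgroup
given by a connected Galois-stable subdiagram containing a long root. For
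quasi-split groups its order is $1$ in types ${}^1\rA$ and $\rC$; it is $2$ in
the other classical types and in type $\rG$; and it is $6$ or $12$ in types
${}^{3,6}\rD_4$, $\rF$, $\rE_6$, $\rE_7$.
\item[(d)] The Rost invariant has trivial kernel for the quasi-split groups of
types ${}^2\rA_3$, ${}^2\rA_5$, $\rB_3$, ${}^1\rD_n$ with $n\le7$, $\rG$, $\rF$,
$\rE_7$, and for all quasi-split forms of $\rD_4$ and $\rE_6$. See
\cite{Ga01,Ch03}, and \cite{Gi00} for the passage to characteristics $2$ and
$3$.
\end{enumerate}
Write $\tG_0=\prod_a R_{L_a/k}\tG_{0,a}$ with absolutely simple $\tG_{0,a}$.
Correspondingly, $\tH=\prod_a R_{L_a/k}\tH_a$ and $\xi=(\xi_a)$. Let $N_a$ be
the order of the restriction to $\tH_a$ of the Rost invariant of $\tG_{0,a}$.
For absolutely simple $G$ we write simply $N$.

Peyre \cite{Pe98} related the kernel in the next lemma to the torsion of
$\CH^2(X)$. We need generators for it.
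\end{ntt}

\begin{lem}\label{lem:H3}
The kernel of $H^3(k)\to H^3(k(X))$ is generated by the elements
$N_a\cores_{L_a/k}r(\xi_a)$.
\end{lem}

\begin{proof}
These elements lie in the kernel, since $\xi_{k(X)}$ is induced from $\tH$.

Let $u$ be in the kernel. Then $u$ vanishes over every field $F$ with
$X(F)\ne\emptyset$, as $F(X)/F$ is purely transcendental. Take the generic
$\tH$-torsor, defined over a regular extension $k'/k$, and let $\eta$ be the
induced $\tG_0$-torsor. The variety $Z$ of isomorphisms from $\xi_{k'}$ to
$\eta$ is a torsor under the twist of $\tG_0$ by $\xi$, and $X$ has a point over
$k'(Z)$. By (a), $u_{k'}$ is the value at $Z$ of a normalized invariant of the
twisted group. Under the twisting bijection, this invariant becomes an
invariant of $\tG_0$ over $k'$ that vanishes at $\xi$. Hence
$$
u_{k'}=\alpha(\eta)-\alpha(\xi)_{k'},\qquad
\alpha=\sum_a m_a\cores_{L_a/k}\circ\, r,
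$$
for some integers $m_a$.

By (b), the restriction of $\alpha$ to $\tH$ is the constant invariant
$u+\alpha(\xi)$. It is also normalized. So it is zero, and $u=-\alpha(\xi)$.
Over $L_a$ the group $\tG_{0,a}$ is a direct factor of $\tG_0$, and $\alpha$
restricts to $m_ar$ on it. Therefore $N_a$ divides $m_a$.
\end{proof}

\begin{ntt}[Quadratic forms]\label{ntt:forms}
Let $I^d(F)$ be the subgroup of the Witt group of even-dimensional
nondegenerate quadratic forms generated by the scalar multiples of $d$-fold
Pfister forms. Put $\bI^d=I^d/I^{d+1}$. The following facts hold in any
characteristic.

A nonzero anisotropic form in $I^d$ has dimension at least $2^d$ (the
Hauptsatz). For a form in $I^d\setminus I^{d+1}$, the last nonzero anisotropic
kernel in its generic splitting tower is similar to a $d$-fold Pfister form
\cite[Theorem~40.10]{EKM08}. The group $\bI^d(F)$ is the Galois cohomology
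group $H^d(F,\mathbb Z/2(d-1))$ \cite[\S16]{EKM08}. In particular, it injects
under purely transcendental extensions and has corestrictions, and for a
separable quadratic extension $F'/F$ the sequence
\begin{equation}\label{eq:exact}
\bI^d(F)\longrightarrow\bI^d(F')\xrightarrow{\ \cores\ }\bI^d(F)
\end{equation}
is exact.

We recall a well-known consequence. Let $d\ge2$, and let $\psi\in I^d(F)$ be
nonzero and anisotropic. Then
\begin{equation}\label{eq:ker}
\ker\bigl(\bI^d(F)\to\bI^d(F(\psi))\bigr)\subset\{0,[\psi]\}.
\end{equation}
Indeed, let $[\chi]\ne0$ be in the kernel. There is a tower $F'/F$ of function
fields of forms in $I^d$ of dimension $>2^d$ over which the anisotropic part of
$\chi$ is similar to a $d$-fold Pfister form $\pi$. Since $\pi$ splits over
$F'(\psi)$, the form $\psi_{F'}$ is similar to a subform of $\pi$
\cite[Corollary~23.6]{EKM08}. So the kernel is zero if $\dim\psi>2^d$. If
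$\dim\psi=2^d$, then $[\psi]=[\chi]$ over $F'$, and hence over $F$ by the case
just proved.

The next lemma allows us to control forms over all subfields of $K$ at once.
The field is built by the tower method of Merkurjev \cite{Me91}.
\end{ntt}

\begin{lem}\label{lem:field}
Let $K/k$ be a Galois extension whose degree is a power of $2$, let $d\ge2$,
and let $\varphi\in I^d(k)\setminus I^{d+1}(k)$. There is a regular extension
$F/k$ such that $\varphi_F$ is not hyperbolic and the following holds for each
field $k\subset L\subset K$. The group $I^d(FL)$ has at most one nonzero
element, and this element is a $d$-fold Pfister form that contains the norm
form of every quadratic extension of $L$ inside $K$.
\end{lem}

\begin{proof}
Let $e=(L\subset L')$ run over the quadratic extensions between $k$ and $K$,
and let $n_e$ be the norm form of $e$. Adjoin to $k$ independent variables,
$(d-1)[L:k]$ of them for each $e$, and call the result $k'$. Use them as the
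coordinates, in a basis of $L/k$, of elements $t_{e,1},\dots,t_{e,d-1}\in k'L$.
Put
$$
\pi_e=\pf{t_{e,1},\dots,t_{e,d-1}}\otimes n_e,\qquad
w_e=\cores_{k'L/k'}[\pi_e]\in\bI^d(k').
$$

We claim that $[\varphi]$ and the $w_e$ are linearly independent over $\ff_2$.
Since $[\varphi]\ne0$, a nontrivial relation involves some $w_e$. Extend
scalars to $k'L$ and write $L\otimes_kL=L\times L''$. Let $s_j$ be the first
component of $t_{e,j}$ in this decomposition. A linear change of variables
gives $k'L=L_0(s_1,\dots,s_{d-1})$, where $L_0/L$ is purely transcendental and
the $s_j$ are independent over $L_0$. The second components of the $t_{e,j}$
and the variables belonging to the other extensions are defined over $L_0$.
The relation now says that the class of the anisotropic Pfister form
$\pf{s_1,\dots,s_{d-1}}\otimes n_e$ comes from $\bI^d(L_0)$. This class vanishes
over $L_0(\sqrt{s_1},s_2,\dots,s_{d-1})$, which is purely transcendental over
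$L_0$. So it is zero, contrary to the Hauptsatz.

Choose a linear map $\lambda\colon\bI^d(k')\to\ff_2$ equal to $1$ on
$[\varphi]$ and on all $w_e$. If $\psi\in I^d$ is nonzero and anisotropic and
$\lambda[\psi]=0$, then by \eqref{eq:ker} the map $\lambda$ extends to $\bI^d$
of the function field of $\psi$. Repeat this transfinitely, taking unions at
limit stages. We obtain a regular extension $F/k'$ and an extension of
$\lambda$ to $\bI^d(F)$ such that every $\psi\in I^d(F)$ with $\lambda[\psi]=0$
is hyperbolic. Thus $I^{d+1}(F)=0$, the group $\bI^d(F)$ has order $2$, and
$[\varphi]$ and the $w_e$ are nonzero in it.

We show by induction on $[L:k]$ that $\bI^{d+1}(FL)=0$ and that
$\cores\colon\bI^d(FL)\to\bI^d(F)$ is injective. Suppose this is true for $L$,
and let $e=(L\subset L')$. As $w_e\ne0$, the class $[\pi_e]$ is the only nonzero
element of $\bI^d(FL)$. It vanishes over $FL'$. So \eqref{eq:exact} in degrees
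$d$ and $d+1$ gives both assertions for $L'$. Every subfield is reached in this
way, since $\Gal(K/k)$ is a $2$-group.

By the Hauptsatz, all $(d+1)$-fold Pfister forms over $FL$ are now hyperbolic.
So $I^d(FL)=\bI^d(FL)$ has order at most $2$ and is generated by Pfister forms.
For each $e=(L\subset L')$ its nonzero element is $\pi_e$, which contains $n_e$.
\end{proof}

\begin{ntt}[Definition of $\varphi$ and $\nu$]\label{ntt:phi}
Let $G$ be absolutely simple of type $\rB_n$ $(n\ge3)$, ${}^1\rD_n$ or
${}^2\rD_n$ $(n\ge4)$, or ${}^2\rA_{n-1}$ $(n\ge3)$. In the outer cases let $n_K$
be the norm form of $K/k$.

In types $\rB$ and $\rD$ we have $\tG_0=\mathrm{Spin}(q_0)$. In type
${}^1\rD_n$ the form $q_0$ is hyperbolic, and in type ${}^2\rD_n$ it is the sum
of $n_K$ and a hyperbolic form. In type $\rB_n$ it is the orthogonal complement
of a vector of value $-1$ in a hyperbolic space. In type ${}^2\rA_{n-1}$ we have
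$\tG_0=\mathrm{SU}(h_0)$, where $h_0$ is hyperbolic or is the sum of
$\langle1\rangle$ and a hyperbolic form; here we put $q_0(x)=h_0(x,x)$.

Let $q$ be the twist of $q_0$ by $\xi$. Define a form $\varphi$ and integers
$i$ and $M$ as follows, with $\max\emptyset=0$.
$$
\begin{array}{l|l|l|l}
\text{type}&\varphi&i&M\\\hline
\rB_n&\text{twist of the ambient space}&\max S&2(n-i)+2\\
{}^1\rD_n&q&\min(\max S,\,n-1)&2(n-i)\\
{}^2\rD_n&q\perp-n_K&\min(\max S,\,n-1)&2(n-i)+2\\
{}^2\rA_{n-1},\ n\text{ even}&q&\max\{s\in S\mid 2s\le n\}&2(n-2i)\\
{}^2\rA_{n-1},\ n\text{ odd}&q\perp-n_K&\max\{s\in S\mid 2s\le n\}&2(n-2i)+2
\end{array}
$$
Thus in type $\rB_n$ we have $q=v^\perp\subset\varphi$ with $\varphi(v)=-1$.
Let $\nu$ be the least integer such that $\nu\ge3$ and $2^\nu>M$.

The form $\varphi$ comes from a torsor under a split spinor group, so
$\varphi\in I^3(k)$. Let $F/k$ be regular. Then $G_F$ is quasi-split if and
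only if $\varphi_F$ is hyperbolic. Also, $X(F)\ne\emptyset$ if and only if $q_F$
has Witt index at least $i$, or at least $2i$ in the unitary case. This has two
consequences.
\begin{enumerate}
\item[(i)] If $X(F)\ne\emptyset$, the anisotropic part of $\varphi_F$ has
dimension at most $M$.
\item[(ii)] Suppose that $\varphi_F$ is Witt equivalent to $-\pi$, where $\pi$
is a Pfister form of dimension at most $M$ that contains $n_K$ in the outer
cases. Then $X(F)\ne\emptyset$.
\end{enumerate}
Assertion (i) is a dimension count, and so is (ii) when $\varphi=q$. When
$\varphi=q\perp-n_K$, the form $-q_F$ is Witt equivalent to the complement of
$n_K$ in $\pi$, which has dimension at most $M-2$. In type $\rB_n$, Witt's
extension theorem lets us place $v$ in the summand $-\pi$. Then $q_F$ contains
the complementary hyperbolic form, whose dimension is at least $2i$.
\end{ntt}

We now drop the assumption on the Tits algebras.

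\begin{thm}\label{thm:table}
Let $G$ be absolutely simple, and let $\Theta$ be any $\Gamma$-stable subset of
$\Pi$ that is not of type $\rE_8$. Choose a lift $\xi$ of $E$ over $k_T$. Then
$X$ is generically quasi-split if and only if both conditions in the row of $G$
below hold, {\rm(T)} over $k$ and {\rm(R)} for $\xi$ over $k_T$.

{\upshape\small
\begin{longtable}{l|p{6.7cm}|p{5.6cm}}
type&(T)&(R)\\\hline
${}^1\rA_{n-1}$&$\gcd(\{\exp A_1\}\cup S)=1$&none\\\hline
${}^2\rA_{n-1}$&$\gcd(\{\exp A_1\}\cup S)=1$; for even $n$ also\newline
 $n/2\in S$ or $[A_{n/2}]=0$&$\varphi\in I^\nu$\\\hline
$\rB_n$&$n\in S$ or $[A_n]=0$&$\varphi\in I^\nu$\\\hline
$\rC_n$&$S$ has an odd element, or $[A_1]=0$&none\\\hline
${}^1\rD_n$&$[A_{n-1}],[A_n]\in\langle[A_s]\mid s\in S\rangle$
 &$\varphi\in I^\nu$\\\hline
${}^2\rD_n$&$[A_n]\in\langle[A_s]_K\mid s\in S\rangle$; and also\newline
 $S$ has an odd element $<n$, or $[A_1]=0$&$\varphi\in I^\nu$\\\hline
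${}^{3,6}\rD_4$&$1\in S$ or $[A_1]=0$&$r=0$ if $\Theta=\Pi$\\\hline
${}^1\rE_6$&$S\not\subset\{2,4\}$ or $[A_1]=0$
 &$r_2=0$ if $\Theta\supset\{2,3,4,5\}$;\newline $r_3=0$ if $\Theta=\Pi$\\\hline
${}^2\rE_6$&$S\not\subset\{2,4\}$ or $[A_1]=0$
 &$r_2=0$ if $\Theta\supset\{3,4,5\}$;\newline $r_3=0$ if $\Theta=\Pi$\\\hline
$\rE_7$&$S\cap\{2,5,7\}\neq\emptyset$ or $[A_7]=0$
 &$r_2=0$ if $\Theta\supset\{2,3,4,5\}$;\newline
 $r_3=0$ if $\Theta\supset\{1,\dots,6\}$\\\hline
$\rE_8$&none
 &$r_2=0$ if $\Theta\supset\{2,3,4,5\}$;\newline
 $r_3=0$ if $\Theta\supset\{1,\dots,6\}$\\\hline
$\rF$&none&$r_2=0$ if $\Theta\supset\{1,2,3\}$;\newline
 $r_3=0$ if $\Theta=\Pi$\\\hline
$\rG$&none&$r=0$ if $\Theta=\Pi$
\end{longtable}}
\end{thm}

\begin{proof}
The column (T) spells out~\ref{ntt:T}, using the following relations modulo the
root lattice. One has $\omega_s\equiv s\omega_1$ in types $\rA$ and $\rC$, and
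for $s\le n-2$ in type $\rD_n$, where also
$\omega_{n-1}+\omega_n\equiv(n-1)\omega_1$. In the other types, the fundamental
weights outside the root lattice are $\omega_n$ for $\rB_n$;
$\omega_1,\omega_3,\omega_5,\omega_6$ for $\rE_6$; and
$\omega_2,\omega_5,\omega_7$ for $\rE_7$.

By~\ref{ntt:lift} we may now replace $k$ by $k_T$. In types ${}^1\rA$ and $\rC$
the group is then split.

\emph{The other classical types.} If $\varphi\in I^\nu$, then
$\varphi_{k(X)}$ is hyperbolic by \ref{ntt:phi}(i) and the Hauptsatz. Otherwise
$\varphi\in I^d\setminus I^{d+1}$ with $3\le d<\nu$, so that $2^d\le M$. Take
the field $F$ of Lemma~\ref{lem:field}. In its Witt group
$\varphi_F=\pi=-\pi$, with $\pi$ as in \ref{ntt:phi}(ii). Thus
$X(F)\ne\emptyset$, while $G_F$ is not quasi-split.

\emph{Exceptional types, including ${}^{3,6}\rD_4$.} The group $\tH$ is a
product of Weil restrictions of split groups $\mathrm{SL}$ and $\mathrm{Sp}$,
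which have only trivial torsors, and of at most one more factor. That factor
contains a long root and appears in \ref{ntt:rost}(d). By \ref{ntt:rost}(c),
condition (R) says precisely that the order of $r(\xi)$ is prime to $N$. By
Lemma~\ref{lem:H3}, this is equivalent to $r(\xi)_{k(X)}=0$. Since $\xi_{k(X)}$
is induced from $\tH$, by \ref{ntt:rost}(c) and (d) the last condition is
equivalent to the triviality of $\xi_{k(X)}$.
\end{proof}

\begin{ntt}[Pieces]
A product can be generically quasi-split although one of its factors is not.
For instance, take an anisotropic $4$-fold Pfister form $\pi'$ divisible by a
$3$-fold Pfister form $\pi$, and a hyperbolic plane $\mathbb H$. The quadric of
$\pi'\perp\mathbb H$ is not generically quasi-split, but its product with the
quadric of $\pi$ is. We show that, once the Tits algebras are split, this is
the only way in which factors interact: they must become quasi-split one after
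another.

A \emph{piece} of $G$ is a pair $c=(\Delta,L)$, where $\Delta$ is a connected
component of $\Pi$ and $k\subset L\subset K$ is a field such that $\Gal(K/L)$
stabilizes $\Delta$. There are finitely many pieces. Each determines an
absolutely simple direct factor $G_c$ of $G_L$, and direct factors $X_c$ of
$X_L$ and $Y_c$ of $Y_L$.
\end{ntt}

\begin{thm}\label{thm:all}
Let $G$ be semisimple, and assume that $\Theta$ has no component of type
$\rE_8$. Then $X$ is generically quasi-split if and only if {\rm(T)} holds and
the pieces can be numbered $c_j=(\Delta_j,L_j)$, $1\le j\le m$, in such a way
that each $X_{c_j}$ satisfies condition {\rm(R)} of Theorem~\ref{thm:table} over
$F_{j-1}L_j$, where
$$
F_0=k_T,\qquad F_j=F_{j-1}(R_{L_j/k}Y_{c_j}).
$$
In that case, every initial segment $c_1,\dots,c_j$ with this property can be
completed.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:table}, the condition on $c_j$ says that $X_{c_j}$ is
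generically quasi-split over $F_{j-1}L_j$.

Suppose that (T) holds and a numbering is given. We show by induction that
$W_j=R_{L_j/k}Y_{c_j}$ has a point over $F_0(X)$. If this is true for
$W_1,\dots,W_{j-1}$, then $F_{j-1}(X)$ is purely transcendental over $F_0(X)$.
Over $F_{j-1}(X)L_j$ the variety $X_{c_j}$ has a point, and hence so does
$Y_{c_j}$. Thus $W_j$ has a point over $F_{j-1}(X)$, and then over $F_0(X)$.
Since $Y$ is a product of some of the $W_j$, the variety $X$ is generically
quasi-split by~\ref{ntt:lift}.

For the converse and the last assertion we use the following claim.

\medskip\noindent
\emph{Claim. Suppose that the Tits algebras are split, that $X$ is generically
quasi-split, and that $G_c$ is quasi-split for every piece $c$ for which $X_c$
is generically quasi-split. Then $G$ is quasi-split.}
\medskip

Indeed, let $X$ be generically quasi-split, so that (T) holds. If a segment
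$c_1,\dots,c_j$ with $0\le j<m$ could not be continued, the hypotheses of the
Claim would hold over $F_j$. Then $G$ would be quasi-split over $F_j$, and any
remaining piece would continue the segment, a contradiction.

We prove the Claim. Its hypotheses persist when $k$ is replaced by a subfield
$L$ of $K$, since the pieces of $G_L$ are pieces of $G$. Fix a lift $\xi$; it
gives a lift $\xi_c$ for each piece. As in~\ref{ntt:rost}, the index $a$ runs
over pieces with $G=\prod_a R_{L_a/k}G_a$.

\emph{Step 1: $r_2(\xi_c)=r_3(\xi_c)=0$ for all $c$.} We treat $p=2$ first and
then $p=3$. Suppose that some $r_p(\xi_c)$ is nonzero. Choose $c=(\Delta,L)$ for
which its order $p^l$ is largest, and replace $k$ by $L$. As $\xi_{k(X)}$ is
trivial, Lemma~\ref{lem:H3} gives integers $m_a$ with
$$
r_p(\xi_c)=\sum_a m_aN_a\cores_{L_a/k}r_p(\xi_a).
$$
It suffices to show that $p$ divides $N_a$ whenever $r_p(\xi_a)\ne0$, for then
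$p^{l-1}$ kills the right-hand side. For such $a$ the group $G_a$ is not
quasi-split, so $X_a$ violates (R).

Let $p=2$. If $G_a$ is exceptional, the failure of (R) gives $N_a>1$, and $N_a$
is even by \ref{ntt:rost}(c). If $G_a$ is classical, it gives $\nu>3$, that is,
$M\ge8$. Then the diagram of $\tH_a$ contains $\rB_3$, ${}^1\rD_4$, ${}^2\rA_2$
or ${}^2\rA_3$, and again $N_a$ is even. Now let $p=3$. Then $G_a$ is
exceptional. As $r_2(\xi_a)=0$ is already known, (R) can fail only if $3$
divides $N_a$.

\emph{Step 2.} By Step 1, all exceptional pieces satisfy (R), so their groups
are quasi-split. The same holds in types ${}^1\rA$ and $\rC$. Every piece $c$
whose group is not quasi-split therefore has a nonhyperbolic form $\varphi_c$
as in~\ref{ntt:phi}.

Suppose that $G$ is not quasi-split. By Springer's theorem it remains so over
the odd degree extension $k_2$, and we may assume that $\Gamma$ is a $2$-group.
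Let $d\ge3$ be the largest integer such that all the forms $\varphi_c$ lie in
$I^d$. Choose $c=(\Delta,L)$ with $\varphi_c\notin I^{d+1}(L)$, and replace $k$
by $L$. Let $F$ be the field given by Lemma~\ref{lem:field} for $\varphi_c$.
Then $G_F$ is not quasi-split.

We show that each $X_a$ has a point over $FL_a$. This is clear if $G_a$ is
quasi-split over $FL_a$. Otherwise $X_a$ violates (R) over $L_a$, while
$\varphi_a\in I^d(L_a)$. Hence $d<\nu$ and $2^d\le M$, for the integers $\nu$
and $M$ of $X_a$. Over $FL_a$ the class of $\varphi_a$ is the unique nonzero
element $\pi=-\pi$ of $I^d(FL_a)$, so \ref{ntt:phi}(ii) gives the point.

Thus $X=\prod_aR_{L_a/k}X_a$ has an $F$-point. This contradicts the assumption
that $X$ is generically quasi-split.
\end{proof}

\begin{rem}
For inner types and maximal parabolic subgroups, Theorem~\ref{thm:table}
translates the table of \cite{PS12} into classical invariants, and parts of
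this translation were known. For quadratic forms with trivial discriminant, the
link between $I^\nu$ and the $J$-invariant is recalled in
\cite[Proposition~2.7]{LSZ26}. For inner exceptional groups, the Rost invariant
is compared with the $J$-invariant in \cite{PS10,GPS16}. Examples of
generically quasi-split varieties of outer type appear in \cite{GZ26}. We know
of no earlier classification for outer types, or for groups that are not
absolutely simple.
\end{rem}

Comparing the two criteria gives a statement whose proof needs no Steenrod
operations and no restriction on the characteristic.

\begin{cor}
Let $G$ be of type $\rF$, ${}^1\rE_6$, ${}^2\rE_6$, $\rE_7$ or $\rE_8$ over any
field, with split Tits algebras. Then $r_2(\xi)=0$ if and only if
$3\notin J_2(G)$.
\end{cor}

\begin{proof}
Take $\Theta$ of type $\rB_3$ for $\rF$, and $\Theta=\{2,3,4,5\}$ otherwise.
Then $D_2(\tH)=\{3\}$ and $D_3(\tH)=\emptyset$. By Theorems~\ref{thm:crit}
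and~\ref{thm:table}, each of the two conditions says that $X$ is generically
quasi-split.
\end{proof}

\end{document}
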